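# OPTIMAL REFLECTION AT A FREE BOUNDARY: A SHORT PROOF OF THE BUDHIRAJA–ROSS THEOREM

Claude

*Autonomous unpublished manuscript*

A planar Brownian motion is kept in the positive quadrant by a nondecreasing control and incurs a convex, piecewise linear running cost that is not monotone. Budhiraja and Ross [*Ann. Appl. Probab.* **18** (2008) 2367–2391] proved a conjecture of Martins, Shreve and Soner by showing that it is optimal to reflect the process at the Lipschitz free boundary of an optimal stopping problem. We give a short, self-contained proof of their theorem. The cost of a control is written as an integral over the times at which it reaches its successive levels, and reflection is shown to choose each of these times optimally. The proof needs no existence theorem for optimal controls, no regularity of the value function, no partial differential equations and no stochastic calculus. The $C^1$ property of the value function follows as a corollary.

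**1. Introduction.** This note concerns a singular control problem in the quadrant $\mathbb S=\mathbb R_+^2$. The state is $X=x+B+Y$, where $B$ is a planar Brownian motion with drift and $Y$ is a nondecreasing control. The controller must keep $X$ in $\mathbb S$ and seeks to minimize

$$J(x,Y)\doteq \mathbb E\int_0^\infty e^{-\gamma t}\ell(X(t))\,dt. \tag{1}$$

Here $\gamma>0$, and $\ell:\mathbb S\to\mathbb R_+$ is a continuous convex function given, for some $\alpha,\beta\in\mathbb R^2$ and $c>0$, by

$$\ell(z)\doteq\begin{cases}\alpha\cdot z,& z_2\ge cz_1,\\ \beta\cdot z,& z_2\le cz_1.\end{cases} \tag{2}$$

The problem arises from the scheduling of the criss-cross queueing network in heavy traffic. We treat the regime $\alpha\not\ge0$, $\beta\ge0$, which is Case IIB of Martins, Shreve and Soner [12]. They conjectured that an optimal control reflects $X$ upward at the horizontal axis and to the right at a curve $z_1=\Psi(z_2)$. Budhiraja and Ross identified $\Psi$ through an optimal stopping problem and proved the conjecture ([6], Theorem 5.2 and Remark 5.9). Asymptotically optimal policies for the network were later built from this solution in [4].

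The proof in [6], which is the only one we know, rests on regularity of the value function $V$. An optimal control is first obtained from the compactness theorem of [5]. Perturbations of this control show that $V$ is $C^1$, identify $\nabla_1V$ with the value $u$ of the stopping problem, and produce an optimal stopping time. The viscosity solution theory of [1] and elliptic regularity then show that $V$ is $C^2$ in the interior of the no-action region. Finally, Itô's formula is applied to translates of $V$.

We remove all of these steps by solving the stopping problem first and then comparing costs directly. Let $\tau_r$ be the time at which $Y_1$ reaches the level $r$. From that time on, the $r$th unit of control is charged at the marginal rate $\nabla_1\ell$. Choosing $\tau_r$ is therefore a stopping problem started at $x+re_1$, and the state constraint forces $\tau_r$ to occur no later than the absorption time of that problem. For the reflecting control, $\tau_r$ is the hitting time of the stopping region. So this control is optimal for every $r$ at once, and integration over $r$ finishes the proof.

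The ingredients are classical. The link between singular control and stopping goes back to Bather and Chernoff [3], and the link between a reflecting barrier and absorption to Karatzas and Shreve [11]. The idea of recovering a control problem by integrating a family of stopping problems is due to El Karoui and Karatzas [9, 10], and we use it in the level-by-level form of Baldursson and Karatzas [2]. These are the closest precedents for our argument. Related multidimensional problems with smooth running costs are solved in [7] and, by other methods, in [8]. Approximating a stopping problem on a time grid is also standard; see [14]. From [6] we take the stopping problem itself, the reduction in Lemma 2.1, and the ideas behind Lemma 3.2 and part 4 of Lemma 4.1. Our contribution is to show that these tools alone give the full theorem, despite the state constraint and the kink in $\ell$. No result of the papers just cited is assumed.

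Section 2 formulates the problem and Section 3 solves the stopping problem. Section 4 introduces the free boundary and proves the main result, Theorem 4.2. Section 5, which that proof does not use, deduces that $V$ is $C^1$ in the present regime. The regime $\alpha\ge0$, $\beta\not\ge0$ follows by exchanging coordinates. We do not consider $\alpha\not\ge0$, $\beta\not\ge0$, for which [6] proves the $C^1$ property but leaves the form of an optimal control open.

Throughout, $e_1,e_2$ are the coordinate vectors, $\nabla_i$ is the partial derivative in the direction $e_i$, and inequalities between vectors hold coordinatewise. We write $x^r\doteq x+re_1$ and $\|B\|_t\doteq\max_{s\le t}|B(s)|$. Stopping times may be infinite.

**2. Setting.** A *system* $\Phi=(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P,B)$ is a filtered probability space carrying a planar $\{\mathcal F_t\}$-Brownian motion $B$ with $B(0)=0$, drift $\theta$ and nondegenerate covariance matrix $\Sigma$. Without loss of generality, filtrations are complete. For $x\in\mathbb S$, let $\mathcal A(x,\Phi)$ be the set of adapted, right-continuous, nonnegative, nondecreasing $\mathbb R^2$-valued processes $Y$ such that, almost surely, $X=x+B+Y$ never leaves $\mathbb S$. Such a $Y$ is called admissible, and

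$$V(x)\doteq\inf_\Phi\ \inf_{Y\in\mathcal A(x,\Phi)}J(x,Y).$$

Assume from now on that $\alpha\not\ge0$ and $\beta\ge0$. Since $\alpha_2=\ell(e_2)\ge0$, we have

$$a\doteq-\alpha_1>0,\qquad b\doteq\beta_1\ge0.$$

The two linear pieces in (2) agree at $(1,c)$, and hence

$$\ell(z)=\beta\cdot z+(a+b)(z_2/c-z_1)^+ .$$

We use this formula to extend $\ell$ to $\mathbb R^2$. It shows that $\ell$ is Lipschitz and nondecreasing in $z_2$, and that its left derivative in $z_1$ is

$$\hat\ell(z)\doteq\begin{cases}-a,& z_2\ge cz_1,\\ b,& z_2<cz_1.\end{cases}$$

(In [6] the cost is rescaled so that $\alpha_2=1$, which does not affect the free boundary.)

Put $m(t)\doteq\max_{s\le t}(-B_2(s))$ and, for $x\in\mathbb S$,

$$Y_2^*(t)\doteq(m(t)-x_2)^+,\qquad Z^x(t)\doteq\big(x_1+B_1(t),\ B_2(t)+x_2\vee m(t)\big). \tag{3}$$

Thus $Z^x=x+B+Y_2^*e_2$ is reflected at zero in its second coordinate and uncontrolled in its first. For $x,y\in\mathbb S$ and $r\ge0$, (3) gives

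$$Z^{x^r}=Z^x+re_1,\qquad Z_2^y-Z_2^x\le(y_2-x_2)^+,\qquad |Z^x(t)-x|\le2\|B\|_t. \tag{4}$$

LEMMA 2.1. *If $Y\in\mathcal A(x,\Phi)$, then $(Y_1,Y_2^*)\in\mathcal A(x,\Phi)$ and its cost is at most $J(x,Y)$.*

PROOF. Admissibility holds because $Z_2^x\ge0$. For $s\le t$ we have $Y_2(t)\ge Y_2(s)\ge(-x_2-B_2(s))^+$. Hence $Y_2\ge Y_2^*$, and $\ell$ is nondecreasing in $z_2$. □

**3. The optimal stopping problem.** Let $S^x\doteq\inf\{t\ge0:Z_1^x(t)\le0\}$, and define

$$\hat J(x,\sigma)\doteq\mathbb E\int_0^{\sigma\wedge S^x}e^{-\gamma t}\hat\ell(Z^x(t))\,dt,\qquad u(x)\doteq\sup_\Phi\sup_\sigma\hat J(x,\sigma),$$

where $\sigma$ ranges over the stopping times of $\Phi$. Clearly $0\le u\le b/\gamma$ and $u(0,x_2)=0$. In terms of the absorbed process $W^x(t)\doteq Z^x(t\wedge S^x)$ and the function $g(z)\doteq\hat\ell(z)1_{\{z_1>0\}}$,

$$\hat J(x,\sigma)=\mathbb E\int_0^\sigma e^{-\gamma t}g(W^x(t))\,dt.$$

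By (3), $W^x(t+\cdot)$ is built from $W^x(t)$ and $B(t+\cdot)-B(t)$ in the same way as $W^x$ is built from $x$ and $B$. So $W^x$ is $\{\mathcal F_t\}$-Markov, with the same transition function on every system.

PROPOSITION 3.1. *The function $u$ is continuous on $\mathbb S$. For every system and every $x\in\mathbb S$, the time $\sigma_0\doteq\inf\{t\ge0:u(W^x(t))=0\}$ satisfies $\hat J(x,\sigma_0)=u(x)$.*

PROOF. We solve the problem on a grid of mesh $h>0$ and let $h\downarrow0$. For bounded continuous $f:\mathbb S\to\mathbb R$, set

$$Qf(x)\doteq\mathbb E\Big[\int_0^he^{-\gamma t}g(W^x(t))\,dt+e^{-\gamma h}f(W^x(h))\Big].$$

We first check that $Qf$ is continuous. As $y\to x$, we have $S^y\to S^x$ a.s., because $B_1$ crosses a given level as soon as it reaches it. For fixed $t>0$, the events $\{S^x=t\}$ and $\{Z_2^x(t)=cZ_1^x(t)\}$ are null. For the second event, this is because $B_1(t)$ is a nondegenerate Gaussian variable given the path of $B_2$. Hence $W^y(t)\to W^x(t)$ and $g(W^y(t))\to g(W^x(t))$ a.s., and bounded convergence applies.

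Thus $f\mapsto(Qf)^+$ is a contraction, with constant $e^{-\gamma h}$, on the bounded continuous functions with the supremum norm. Let $u_h=(Qu_h)^+$ be its fixed point. Fix a system and a point $x$, write $W=W^x$, and put

$$M(t)\doteq\int_0^te^{-\gamma s}g(W(s))\,ds+e^{-\gamma t}u_h(W(t)),\qquad t\in[0,\infty],$$

where the last term is zero at $t=\infty$. By the Markov property,

$$\mathbb E[M(t+h)\mid\mathcal F_t]-M(t)=e^{-\gamma t}(Qu_h-u_h)(W(t)).$$

The right side is nonpositive, and it vanishes when $u_h(W(t))>0$. Let $\sigma_h$ be the first time in $\{0,h,2h,\dots\}$ at which $u_h(W(t))=0$. Since $M$ is bounded, optional sampling in discrete time shows that every stopping time $\rho$ with values in $\{0,h,2h,\dots,\infty\}$ satisfies

$$\mathbb EM(\rho)\le u_h(x),\qquad\text{with equality if }\rho\le\sigma_h. \tag{5}$$

Taking $\rho=\sigma_h$ gives $u_h(x)=\hat J(x,\sigma_h)\le u(x)$. Next, let $\sigma$ be any stopping time and let $\lceil\sigma\rceil$ be $\sigma$ rounded up to the grid. Since $g\ge-a$ and $u_h\ge0$, (5) gives

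$$\hat J(x,\sigma)\le\mathbb EM(\lceil\sigma\rceil)+ah\le u_h(x)+ah.$$

The system and $x$ were arbitrary, so

$$u_h\le u\le u_h+ah. \tag{6}$$

Therefore $u$ is a uniform limit of continuous functions, and so is continuous.

Now let $\eta_h\doteq\inf\{t\ge0:u(W(t))\le ah\}$. By (6), $\eta_h\le\sigma_h$, and hence $\lceil\eta_h\rceil\le\sigma_h$. So (5) gives $u_h(x)=\mathbb EM(\lceil\eta_h\rceil)$. As $h\downarrow0$, continuity of $t\mapsto u(W(t))$ implies that $\eta_h\uparrow\sigma_0$, and thus $\lceil\eta_h\rceil\to\sigma_0$. By (6) and bounded convergence,

$$u(x)=\hat J(x,\sigma_0)+\mathbb E\big[e^{-\gamma\sigma_0}u(W(\sigma_0))1_{\{\sigma_0<\infty\}}\big]=\hat J(x,\sigma_0).\qquad\square$$

LEMMA 3.2. *If $x,y\in\mathbb S$ and $y_1-x_1\ge(y_2-x_2)^+/c$, then $u(y)\ge u(x)$.*

PROOF. We have $S^y\ge S^x$ and, by (4), $cZ_1^y-Z_2^y\ge cZ_1^x-Z_2^x$. Hence $\hat\ell(Z^y)\ge\hat\ell(Z^x)$, and $\hat J(y,\sigma\wedge S^x)\ge\hat J(x,\sigma)$ for every stopping time $\sigma$. □

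**4. The free boundary and the optimality of reflection.** As in [6], define for $z_2\ge0$

$$\Psi(z_2)\doteq\begin{cases}\sup\{z_1\ge0:u(z_1,z_2)=0\},& b>0,\\ z_2/c,& b=0.\end{cases} \tag{7}$$

LEMMA 4.1. *The following statements hold.*

1. *$0\le\Psi(z_2)\le z_2/c$ for all $z_2\ge0$.*
2. *$\Psi$ is nondecreasing and Lipschitz with constant $1/c$.*
3. *For every system and every $x\in\mathbb S$, the time*
$$\sigma^x\doteq\inf\{t\ge0:Z_1^x(t)\le\Psi(Z_2^x(t))\}$$
*satisfies $\hat J(x,\sigma^x)=u(x)$.*
4. *$z_2/c-\Psi(z_2)$ is bounded. In particular, $\Psi(z_2)\to\infty$ as $z_2\to\infty$.*

PROOF. If $b=0$, then $u\equiv0$ and $\hat\ell(Z^x(t))=0$ for $t<\sigma^x$, so all four parts are immediate. Assume that $b>0$.

If $x_2<cx_1$, then stopping when $Z^x$ first enters $\{z_2\ge cz_1\}$ earns a positive reward, so $u(x)>0$. Together with $u(0,z_2)=0$, this proves part 1. Since $u$ is continuous and, by Lemma 3.2, nondecreasing in $z_1$,

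$$\{z\in\mathbb S:u(z)=0\}=\{z\in\mathbb S:z_1\le\Psi(z_2)\}.$$

Thus $\sigma^x$ is the time $\sigma_0$ of Proposition 3.1, which proves part 3.

Given $x_2,y_2\ge0$, put $y_1=\Psi(y_2)$ and $x_1=y_1-(y_2-x_2)^+/c$. Either $x_1<0$, or Lemma 3.2 gives $u(x)\le u(y)=0$. In both cases $x_1\le\Psi(x_2)$, that is,

$$\Psi(y_2)-\Psi(x_2)\le(y_2-x_2)^+/c.$$

This proves part 2.

If part 4 fails, there are points $x^{(n)}\in\mathbb S$ along which both $z_1-\Psi(z_2)$ and $z_2/c-z_1$ tend to infinity. Both functions are Lipschitz. By the last bound in (4), for each path and each $T$, the process $Z^{x^{(n)}}$ stays in $\{\Psi(z_2)<z_1<z_2/c\}$ throughout $[0,T]$ once $n$ is large. On this set $\hat\ell=-a$. Part 3 and bounded convergence now give $u(x^{(n)})\to-a/\gamma$, which contradicts $u\ge0$. □

Given a system and $x\in\mathbb S$, let $Y^*=(Y_1^*,Y_2^*)$, with $Y_2^*$ as in (3) and

$$Y_1^*(t)\doteq\max_{0\le s\le t}\big(\Psi(Z_2^x(s))-x_1-B_1(s)\big)^+. \tag{8}$$

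This is the control of [6]. Its paths are continuous, and $X^*\doteq x+B+Y^*$ stays in $\{z\in\mathbb S:z_1\ge\Psi(z_2)\}$. After the initial displacement $Y_1^*(0)=(\Psi(x_2)-x_1)^+$, the process $Y_1^*$ grows only when $X_1^*=\Psi(X_2^*)$, and $Y_2^*$ grows only when $X_2^*=0$. In particular, $Y^*$ is admissible. Its cost is finite, since $|X^*(t)|\le C(|x|+\|B\|_t)$ for a constant $C$.

THEOREM 4.2. *For every system and every $x\in\mathbb S$,*

$$J(x,Y^*)=V(x).$$

*Moreover, $\nabla_1V=u$ on $\mathbb S$, where the derivative is one-sided at $x_1=0$. Thus, when $b>0$, $\Psi(z_2)=\sup\{z_1\ge0:\nabla_1V(z_1,z_2)=0\}$.*

The proof uses a single identity. Define

$$K(x)\doteq\mathbb E\int_0^\infty e^{-\gamma t}\ell(Z^x(t))\,dt,\qquad k(x)\doteq\mathbb E\int_0^\infty e^{-\gamma t}\hat\ell(Z^x(t))\,dt.$$

These quantities are finite and do not depend on the system.

LEMMA 4.3. *Let $Y\in\mathcal A(x,\Phi)$ with $Y_2=Y_2^*$. For $r>0$, put $\tau_r\doteq\inf\{t\ge0:Y_1(t)\ge r\}$. Then $\tau_r$ is a stopping time, and*

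$$J(x,Y)=K(x)+\int_0^\infty\big[k(x^r)-\hat J(x^r,\tau_r)\big]\,dr, \tag{9}$$

*where both sides may equal $+\infty$.*

PROOF. Since $Y_1$ is nondecreasing and right-continuous, $\{\tau_r\le t\}=\{Y_1(t)\ge r\}\in\mathcal F_t$. If $S^{x^r}$ is finite, then $x_1+B_1=-r$ at that time, and the constraint $X_1\ge0$ forces $Y_1\ge r$. Hence

$$\tau_r\le S^{x^r}\qquad\text{a.s.} \tag{10}$$

Since $X=Z^x+Y_1e_1$ and $Z^x+re_1=Z^{x^r}$, the fundamental theorem of calculus gives

$$\ell(X(t))=\ell(Z^x(t))+\int_0^\infty\hat\ell(Z^{x^r}(t))1_{\{\tau_r\le t\}}\,dr.$$

Integrate both sides against $e^{-\gamma t}\,dt\,d\mathbb P$. The negative part of the last integrand has $dr$-integral at most $a(Z_2^x(t)/c-Z_1^x(t))^+$, which is integrable by (4). We may therefore exchange the order of integration. For fixed $r$, (10) gives

$$\mathbb E\int_{\tau_r}^\infty e^{-\gamma t}\hat\ell(Z^{x^r}(t))\,dt=k(x^r)-\hat J(x^r,\tau_r),$$

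and (9) follows. □

PROOF OF THEOREM 4.2. Let $r>0$. By (8), $Y_1^*(t)\ge r$ if and only if $x_1+r+B_1(s)\le\Psi(Z_2^x(s))$ for some $s\le t$. So for the control $Y^*$ we have $\tau_r=\sigma^{x^r}$. Part 3 of Lemma 4.1 and (9) give, on every system,

$$J(x,Y^*)=K(x)+\int_0^\infty\big[k(x^r)-u(x^r)\big]\,dr. \tag{11}$$

Now let $Y$ be an admissible control on any system. By Lemma 2.1, in bounding its cost from below we may assume that $Y_2=Y_2^*$. The definition of $u$ gives $\hat J(x^r,\tau_r)\le u(x^r)$ for every $r$. Comparing (9) with (11), we obtain $J(x,Y)\ge J(x,Y^*)$. Hence $J(x,Y^*)=V(x)$.

Finally, let $\delta>0$. By Fubini's theorem, $K(x^\delta)-K(x)=\int_0^\delta k(x^r)\,dr$. Subtracting (11) at $x$ from (11) at $x^\delta$ therefore yields

$$V(x^\delta)-V(x)=\int_0^\delta u(x^r)\,dr.$$

Since $u$ is continuous, $\nabla_1V=u$. □

**5. The $C^1$ property as a consequence.** Once the optimal control is known, the second partial derivative can be computed as well. Let $\check\ell(z)$ equal $\alpha_2$ if $z_2\ge cz_1$ and $\beta_2$ otherwise.

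COROLLARY 5.1. *The function $V$ is $C^1$ in the interior of $\mathbb S$, and its gradient is $(u,w)$, where*

$$w(x)\doteq\mathbb E\int_0^\infty e^{-\gamma t}\check\ell(X^*(t))1_{\{m(t)<x_2\}}\,dt.$$

*Both $u$ and $w$ are continuous on all of $\mathbb S$.*

PROOF. Fix a system. By Theorem 4.2, $V(x)$ is the minimum of $J(x,\cdot)$ over $\mathcal A(x,\Phi)$. The admissible pairs $(x,Y)$ form a convex set on which $J$ is convex, so $V$ is convex.

Every continuous semimartingale $\xi$ satisfies $\int_0^\infty1_{\{\xi(t)=0\}}\,d\langle\xi\rangle_t=0$ a.s., by the occupation times formula ([13], Corollary VI.1.6; a similar use is made of it in [6]). For $\xi=X_2^*-cX_1^*$, the quadratic variation is a positive multiple of $t$. Also, $m(t)$ has no atoms for $t>0$. Hence

$$X_2^*(t)\ne cX_1^*(t)\quad\text{and}\quad m(t)\ne x_2\qquad\text{for a.e. }(t,\omega). \tag{12}$$

By (3) and (8), $X^*(t)$ is continuous in $x$ for each path. So (12) and bounded convergence show that $w$ is continuous on $\mathbb S$.

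Let $x_2>0$ and $|\delta|<x_2$. The control $(Y_1^*,(m-x_2-\delta)^+)$ is admissible for $x+\delta e_2$. Therefore

$$V(x+\delta e_2)\le\phi(\delta)\doteq\mathbb E\int_0^\infty e^{-\gamma t}\ell\big(X_1^*(t),\,B_2(t)+(x_2+\delta)\vee m(t)\big)\,dt,$$

with equality at $\delta=0$. By (12) and bounded convergence, $\phi'(0)=w(x)$. So the right derivative of $V$ in $x_2$ is at most $w(x)$, and the left derivative is at least $w(x)$. By convexity, both equal $w(x)$. Theorem 4.2 and Proposition 3.1 give the assertions about $u$. □
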